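\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RE}{\mathbb R}
\newcommand{\ZE}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ome}{\omega}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Flux induced thresholds for the NLS on the tadpole graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the standing waves, real or complex, of the focusing NLS with nonlinearity $|\Psi|^{p-2}\Psi$ on a tadpole graph whose ring, of length $2L$, encloses a magnetic flux $\vp$. The power $p>2$ and the flux are arbitrary. When $\delta=\dist(\vp,\pi\ZE)$ is positive we prove that:
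1) there are no embedded solitons;
2) at each frequency $\ome<0$ the number of standing waves is finite if $p<4$ and infinite if $p>4$;
3) for the cubic equation it is finite if and only if $16\pi^2L\sqrt{|\ome|}\le\Gamma(1/4)^4\,\delta$.
For $2<p<6$ we also describe the region of the mass--flux plane where a ground state exists. It is bounded by a curve which starts at zero flux, increases to a single maximum $\vp_*>\pi/3$, and then decreases to $\pi/3$ as the mass diverges.
\end{abstract}

\maketitle

\section{Introduction}

A ring joined to a half-line, the tadpole graph, is the simplest open network on which a magnetic field cannot be gauged away. The study of its nonlinear standing waves was begun by Cacciapuoti, Finco and Noja \cite{CFN}, who listed the real solutions of the cubic Non-Linear Schr\"odinger equation (NLS) in terms of Jacobian functions. They found infinitely many at each frequency and showed that the list persists when the flux is a multiple of $2\pi$. They left open the other values of the flux and the genuinely complex solutions.

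Without magnetic field much has been learned since. Bifurcations and stability near the edge of the spectrum were analyzed for all powers in \cite{NPS}. Positive states were studied through period functions in \cite{NP,KMPX,ACT}. For subcritical powers a ground state exists at every mass \cite{AST2}. With magnetic field, general variational existence results on graphs can be found in \cite{H,AHJ}. The work closest to ours is that of Cangiotti, Gallo and Spitzkopf \cite{CGS}. They represent the flux by a constant repulsive potential on the ring, and obtain existence of ground states for weak repulsion and intermediate masses, and nonexistence for strong repulsion. We compare their approach with ours in Section \ref{s:comp}.

In this paper the classification of \cite{CFN} is extended to every flux, every power and complex profiles (Theorem \ref{t:class}). We then decide, for all values of the parameters, whether the resulting list is finite or infinite (Theorem \ref{t:count}). The cubic equation turns out to be the borderline case, with an explicit threshold frequency. Finally we use the classification to find the shape of the existence region of ground states for all subcritical powers (Theorem \ref{t:gs}).

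The model is the following. The head of the graph is $[-L,L]$, the tail is $[0,\infty)$, and the points $x=\pm L$, $y=0$ form the junction. A function on the graph is a pair $\Psi=(u,\eta)$. After the gauge transformation used in \cite{CFN}, $e^{-i\ome t}\Psi$ is a standing wave in the presence of the flux $\vp$ if
\begin{equation}\label{sys}
\left\{\begin{aligned}
&-u''-|u|^{p-2}u=\ome u,\qquad -\eta''-|\eta|^{p-2}\eta=\ome\eta,\\
&e^{-i\vp/2}u(L)=e^{i\vp/2}u(-L)=\eta(0),\\
&e^{-i\vp/2}u'(L)-e^{i\vp/2}u'(-L)=\eta'(0).
\end{aligned}\right.
\end{equation}
By a \emph{state} we mean a nonzero $H^2$ solution of \eqref{sys}, up to a constant phase. We write $\equiv$ for congruence modulo $2\pi$, and we set
\[
s=\frac p2>1,\qquad \delta=\dist(\vp,\pi\ZE),\qquad c=\frac{8\pi^2}{\Gamma(1/4)^4}=0.4569\ldots
\]

\section{Nonlinear stationary states}

\subsection{The three families}
On the tail the first integral $|\eta'|^2+\ome|\eta|^2+\frac2p|\eta|^p$ must vanish, so $\eta=0$ when $\ome\ge0$. For $\ome<0$ we write $\Psi=(s|\ome|)^{1/(p-2)}\tilde\Psi(\sqrt{|\ome|}\,\cdot)$ and drop the tilde. The equation and the half-length of the head become
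\begin{equation}\label{ode}
u''=u-s|u|^{p-2}u,\qquad \ell=L\sqrt{|\ome|}.
\end{equation}
Up to a phase, a nonzero tail is $\eta(y)=\Sigma(y-y_0)$, where $\Sigma(y)=\sech^{1/(s-1)}((s-1)y)$. From now on the letter $t$ denotes the parameter
\[
t=\frac{\eta'(0)}{\eta(0)}=\tanh((s-1)y_0)\in(-1,1),\qquad\text{so that}\qquad \rho_0:=\eta(0)^2=(1-t^2)^{1/(s-1)}.
\]

On the head, $E=|u'|^2-|u|^2+|u|^p$ and the current $J=\im(\bar uu')$ are constant. The density $\rho=|u|^2$ satisfies
\begin{equation}\label{rho}
\rho'^2=4P(\rho),\qquad \rho''=2P'(\rho),\qquad P(\rho)=\rho^2-\rho^{s+1}+E\rho-J^2.
\end{equation}
We denote by $\Phi$ the increment of the phase of $u$ along the head. It is $\int_{-\ell}^\ell J/\rho$ if $u$ has no zeros. Otherwise $J=0$, and $\Phi$ is $\pi$ times the number of zeros.

Let $[a,b,r]_\nu$ be the second divided difference of $x^\nu$. It is a fixed average of $\frac12\nu(\nu-1)x^{\nu-2}$ over the convex combinations of $a,b,r$. Hence
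\[
Q(a,b,r)=[a,b,r]_{s+1}-1
\]
is analytic for positive arguments and has positive partial derivatives.

Suppose $J\neq0$, or $J=0<E$, and let $a\le b$ be the smallest and largest nonnegative zeros of $P$. Newton's interpolation formula gives
\[
P(\rho)=(\rho-a)(b-\rho)Q(a,b,\rho),\qquad J^2=ab\,Q_0,\qquad Q_0:=Q(a,b,0)=\frac{b^s-a^s}{b-a}-1 .
\]
Here $Q_0>0$, so $Q(a,b,\rho)>0$ for $\rho\geq0$ and $\rho$ oscillates between $a$ and $b$. Conversely, every pair $0\le a\le b$ with $Q_0>0$ occurs. Put $\rho=a+(b-a)\xi$, $\xi=\sin^2(\chi/2)$ and $Q=Q(a,b,\rho)$. The period $T$ of $\rho$ and the absolute phase increment $\Theta$ over one period are given by
\begin{equation}\label{TT}
T=\int_0^\pi\frac{d\chi}{\sqrt Q},\qquad
\pi-\Theta=\sqrt{ab}\int_0^\pi\frac{[a,b,\rho]_s\,d\chi}{\sqrt Q\,(\sqrt Q+\sqrt{Q_0})}.
\end{equation}
For the second formula we used $\sqrt{ab}\int_0^\pi d\chi/\rho=\pi$ and $Q-Q_0=\rho\,[a,b,\rho]_s$. In particular, for $a>0$,
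\begin{equation}\label{mono}
\partial_aT<0,\qquad\partial_bT<0,\qquad 0<\Theta<\pi,
\end{equation}
while $\Theta=\pi$ for $a=0$. For $p=4$ these are the classical quasi-periodic waves (see \cite{GH}): up to translation, $\rho=b-(b-a)\sn^2(\kappa x;\sqrt{b-a}/\kappa)$ with $\kappa^2=a+2b-1$.

The alternative between (A) and (B) below is the complex version of the one between cnoidal and dnoidal states in \cite{CFN}.

\begin{theorem}\label{t:class}
Let $p>2$ and $\vp\in\RE$. There is exactly one state with $\eta=0$ for each integer $n\ge1$ such that $n\pi\equiv\vp$ and $\ome<(n\pi/2L)^2$. All the other states have $\ome<0$ and $\eta=\Sigma(\cdot-y_0)$, and they are exactly the following.
\begin{itemize}
\item[(A)] $t=0$, and $u$ is a wave with parameters $0\le a<1<b$ such that
\[
nT(a,b)=2\ell,\qquad \pm n\Theta(a,b)\equiv\vp
\]
for an integer $n\geq1$, where $\pm$ is the sign of $J$. The wave is translated, in either of the two possible ways, and multiplied by a phase so that $u(\ell)=e^{i\vp/2}$.
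\item[(B)] $u$ solves \eqref{ode} with $u(\ell)=e^{i\vp/2}\sqrt{\rho_0}$ and $u'(\ell)=(\frac t2+iq)u(\ell)$, where $(t,q)\in(-1,1)\times\RE$ satisfies
\begin{equation}\label{B}
\rho'(0)=0,\qquad 2\int_0^\ell\frac J\rho\,dx\equiv\vp .
\end{equation}
In this case $\rho$ is even, $J=\rho_0q$ and $E=\rho_0(q^2-\frac34t^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
If $\eta=0$, then $u(\pm L)=0$, so the current vanishes and $u$ can be taken real. If $u$ has $n$ nodal intervals, then $u'(L)=(-1)^nu'(-L)\ne0$, and the last condition in \eqref{sys} says $n\pi\equiv\vp$. For a solution of amplitude $A$, consecutive zeros are at distance
\[
2\int_0^1\Big(\ome(1-r^2)+\tfrac2pA^{p-2}(1-r^p)\Big)^{-1/2}dr .
\]
This decreases strictly to $0$ as $A$ grows, from $\pi/\sqrt\ome$ if $\ome>0$ and from $\infty$ if $\ome\le0$ (compare \cite[Section 2]{NPS}). It must equal $2L/n$, which gives the first claim.

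Let $\eta\neq0$. Since $u'/u=\rho'/(2\rho)+iJ/\rho$, the junction conditions fix the phase of $u(\ell)$ and are otherwise equivalent to
\[
\rho(\pm\ell)=\rho_0,\qquad\rho'(\ell)-\rho'(-\ell)=2t\rho_0,\qquad\Phi\equiv\vp.
\]
By \eqref{rho}, $|\rho'(\ell)|=|\rho'(-\ell)|$. If $\rho'(\ell)=-\rho'(-\ell)$, then $\rho$ is even by uniqueness, and we obtain (B). This includes $q=0$, because then $E\le0$ and $u$ has no zeros. Otherwise $\rho'(\ell)=\rho'(-\ell)\ne0$. Then $t=0$, $\rho_0=1$, $E=|u'(\ell)|^2>0$, and $2\ell$ is a period of $\rho$. This is (A). Conversely, (A) and (B) both imply the three displayed conditions.
\end{proof}

For a state with $\eta\ne0$ put $U=u/u(\ell)$, so that $U(\ell)=1$ and $U(-\ell)=e^{-i\vp}$. An integration by parts gives
\begin{equation}\label{form}
t=\int_{-\ell}^\ell|U'|^2+(1-s\rho^{s-1})|U|^2\,dx .
\end{equation}
We have $\int|U|^2\le4\ell+8\ell^2\int|U'|^2$ and $\int|U'|^2\ge2\sin^2(\vp/2)/\ell$. Since $t<1$, it follows that for every $b_0$ there is $C$ such that
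\begin{equation}\label{short}
\sin^2(\vp/2)\le C\ell\qquad\text{whenever $\max\rho\le b_0$.}
\end{equation}

\subsection{The number of states}
If $\delta=0$, Theorem \ref{t:class} gives infinitely many states at every frequency. For the other fluxes the answer depends on the power.

\begin{theorem}\label{t:count}
Let $\delta>0$. There are no states with $\ome\ge0$. For $\ome<0$ the number of states is finite if and only if
\begin{equation}\label{thr}
2<p<4,\qquad\text{or}\qquad p=4\ \text{ and }\ 2cL\sqrt{|\ome|}\le\delta .
\end{equation}
For $2<p\le4$ there are no states at all when $|\ome|$ is small enough.
\end{theorem}

The first assertion is contained in Theorem \ref{t:class}. Notice also that $\delta>0$ forces $J\ne0$. The threshold comes from the phase defect $\pi-\Theta$ of large waves.

\begin{lemma}\label{l:large}
There is $c_s>0$ such that, as $b\to\infty$ and uniformly in $a\in(0,1]$,
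\[
T\to0,\qquad\frac{\pi-\Theta}T=c_s\sqrt a\,b^{(s-2)/2}(1+o(1)).
\]
If $s=2$, then $(\pi-\Theta)/T=\sqrt a\,G(a,1/b)$, where $G(a,\ve)$ is smooth near $[0,1]\times\{0\}$, $G(a,0)=c$ and $\partial_\ve G(1,0)<0$.
\end{lemma}

\begin{proof}
We have $b^{1-s}Q\to(1-\xi^s)/(1-\xi)$ and $b^{1-s}Q_0\to1$ uniformly. Moreover $b^{2-s}[a,b,\rho]_s\to[0,1,\xi]_s>0$ boundedly; for $s<2$ use $[a,b,\rho]_s\le[0,b,0]_s=b^{s-2}$. The first claim follows from \eqref{TT}.

For $s=2$ we have $[a,b,\rho]_s=1$ and $Q=a+b+\rho-1$. Put $\ve=1/b$ and $g=Q/b=1+\xi+\ve(2a-1-a\xi)$. Then $G$ is the mean of
\[
f=\big(\sqrt g+\sqrt{1+\ve(a-1)}\big)^{-1}
\]
with respect to the weight $g^{-1/2}d\chi$. Since $d\chi=d\xi/\sqrt{\xi(1-\xi)}$, the analytically continued Beta integral gives
\[
G(a,0)=\frac{\int_0^1\xi^{-3/2}\big((1-\xi)^{-1/2}-(1-\xi^2)^{-1/2}\big)d\xi}{\int_0^1\xi^{-1/2}(1-\xi^2)^{-1/2}d\xi}
=-\frac{B(-\frac14,\frac12)}{B(\frac14,\frac12)}=\frac{4\Gamma(3/4)^2}{\Gamma(1/4)^2}=c .
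\]
At $(a,\ve)=(1,0)$, the derivative $\partial_\ve G$ is the mean of $\partial_\ve f<0$ plus the covariance of $f$ with $\partial_\ve\log g^{-1/2}=-\frac{1-\xi}{2(1+\xi)}$. The covariance is negative, because the first function decreases in $\xi$ and the second increases.
\end{proof}

\begin{lemma}\label{l:bound}
Let $\delta>0$. If \eqref{thr} holds, then $b$ is bounded on the set of states. For $p\le4$ the bound is uniform as $\ell\to0$.
\end{lemma}

\begin{proof}
Let $s\le2$. We claim that every state with $b$ large satisfies
\begin{equation}\label{defect}
\delta\le2\ell\,\frac{\pi-\Theta}T+C|t|\,b^{-s/2},
\end{equation}
where $C$ and the meaning of ``large'' depend only on $p$. In case (A) this follows from $n\pi-|\Phi|=2\ell(\pi-\Theta)/T$.

In case (B) we have $a\le\rho_0\le1$, and $P(b)=0$ gives $E\ge b^s-b$. Thus $\rho''\ge E$ wherever $\rho\le1$, and $J^2=\rho_0E+\frac34t^2\rho_0^2\le2E$. Since $\rho'(\ell)=t\rho_0$, the wave, extended to $\RE$, has a minimum at distance $\tau\le|t|\rho_0/E$ from $\ell$, and $a\ge\rho_0/2$. The phase gained over this distance is $\theta\le|J|\tau/a\le C|t|E^{-1/2}$. As $\rho$ is even, $2\ell=nT\pm2\tau$ and $|\Phi|=n\Theta\pm2\theta$ for an integer $n\ge0$. Hence
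\[
n\pi-|\Phi|=(2\ell\mp2\tau)\frac{\pi-\Theta}T\mp2\theta .
\]
The left side has modulus at least $\delta$, and $(\pi-\Theta)/T$ is bounded. This proves \eqref{defect}.

By Lemma \ref{l:large}, \eqref{defect} bounds $b$ when $s<2$, and it does so uniformly for small $\ell$ when $s\le2$. Let $s=2$ and $2c\ell\le\delta$, and suppose that $b\to\infty$ along a sequence of states. Then \eqref{defect} forces $a\to1$, hence $t\to0$ because $a\le1-t^2$. It now gives
\[
\delta\le\delta+\big(\delta c^{-1}\partial_\ve G(1,0)+o(1)\big)/b,
\]
which is false.
\end{proof}

A bound on the amplitude does not exclude a continuum of states. The next lemma will do so.

\begin{lemma}\label{l:nondeg}
At a solution of \eqref{B} with $q\ne0$, the derivatives with respect to $q$ of the two left-hand sides do not both vanish.
\end{lemma}

\begin{proof}
Suppose they do. For fixed $t$ we may use $E$ as a parameter instead of $q$. A dot denotes $\partial_E$, and $\sigma=\dot\rho$. Then $\sigma(\ell)=\sigma'(\ell)=\sigma'(0)=0$. The linearization of $\rho''=2P'(\rho)$ has even coefficients, so $\sigma$ is even. It follows that $\dot\Phi=0$, and therefore $v=\dot u$ vanishes at both ends. By \eqref{ode},
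\[
\big(\re(\bar uv'-\bar vu')\big)'=-s(s-1)\rho^{s-1}\sigma ,
\]
and at $x=\pm\ell$ the function being differentiated equals $\sigma'/2=0$. Thus
\begin{equation}\label{zero}
\int_0^\ell\rho^{s-1}\sigma\,dx=0 .
\end{equation}

Since $J^2=\rho_0E+\frac34t^2\rho_0^2$, we have $\dot P(r)=r-\rho_0$. If $\rho$ is constant, then $\sigma''+\kappa^2\sigma=2$ with $\kappa^2=4Q>0$. So $\sigma=2\kappa^{-2}(1-\cos\kappa(x-\ell))$, against \eqref{zero}.

Otherwise $\rho''(0)\ne0$, and the critical point $x=0$ of $\rho$ continues to a critical point $x(E)$ with $\dot x=0$. Moreover
\[
\dot a=\frac{\rho_0-a}{P'(a)}\ge0,\qquad\dot b=\frac{\rho_0-b}{P'(b)}\ge0,
\]
and these are not both zero. If $t=0$, then $\ell-x(E)$ is a positive multiple of $T/2$, and $\dot T<0$ by \eqref{mono}. This contradicts $\dot x=0$.

Let $t\ne0$, so that $a<\rho_0<b$. As in \cite{KMPX} we split the half-period at the level of the junction. Put
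\[
\tau(r)=\Big|\int_{\rho_0}^r\frac{d\rho}{2\sqrt P}\Big|,\qquad\tau_+=\tau(b),\qquad\tau_-=\tau(a).
\]
Then $\ell-x(E)=n_+\tau_++n_-\tau_-$ with locally constant integers $n_\pm\ge0$, not both zero. With $d=\rho_0-a$, Newton's formula at the nodes $a,\rho_0$ gives
\[
\tau_-=\frac12\int_0^1\Big(\xi\,\frac{P(\rho_0)}{d^2}+\xi(1-\xi)\,Q(a,\rho_0,a+\xi d)\Big)^{-1/2}d\xi .
\]
Here $P(\rho_0)>0$ is fixed and $\dot a>0$, so $\dot\tau_-<0$. Consequently $n_+\dot\tau_+=-n_-\dot\tau_-\ge0$. By the layer cake formula,
\[
\frac1s\int_{x(E)}^\ell(\rho^s-\rho_0^s)\,dx
=n_+\int_{\rho_0}^br^{s-1}(\tau_+-\tau(r))\,dr-n_-\int_a^{\rho_0}r^{s-1}(\tau_--\tau(r))\,dr .
\]
The integrands on the right vanish like a square root at the moving endpoints, so we may differentiate under the integral sign. The sign of $\dot P$ gives $\dot\tau(r)<0$ for $r>\rho_0$ and $\dot\tau(r)>0$ for $r<\rho_0$. The derivative of the right side is therefore positive. The derivative of the left side is the integral in \eqref{zero}, a contradiction.
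\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
The absence of states for small $|\ome|$ follows from Lemma \ref{l:bound} and \eqref{short}.

\emph{Family (A).} On the set $0\le a\le1\le b$ the period tends to $\infty$ at $(0,1)$ and to $0$ as $b\to\infty$. By \eqref{mono}, the level set $T=2\ell/n$ is a graph $b=b_n(a)$, $0\le a\le a_n\le1$, with $b_n(0)>1$. Along it,
\[
\Delta_n(a)=n(\pi-\Theta)=2\ell(\pi-\Theta)/T
\]
is continuous, vanishes only at $a=0$, and is analytic on $(0,a_n]$. The phase condition reads $\pm(n\pi-\Delta_n)\equiv\vp$.

For large $n$ we have $a_n=1$, and $b_n(1)\to\infty$. By Lemma \ref{l:large}, $\Delta_n(1)$ tends to $\infty$ if $p>4$ and to $2c\ell$ if $p=4$. If \eqref{thr} fails, the equation $\Delta_n(a)=\delta$ has therefore a root in $(0,1)$ for all large $n$. For one parity of $n$ and one sign of $J$ this is the phase condition, and we obtain infinitely many states.

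From now on assume \eqref{thr}. As $b$ is bounded, so is $n$. The phase condition allows finitely many values of $\Delta_n$, all at least $\delta$. Each is taken finitely many times, since $\Delta_n$ is analytic, nonconstant and small near $a=0$. So family (A) is finite.

\emph{Family (B).} We add the values $t=\pm1$ by using the normalized problem
\[
U''=U-s(1-t^2)|U|^{p-2}U,\qquad U(\ell)=1,\qquad U'(\ell)=\tfrac t2+iq .
\]
For $q\ne0$ its solution has no zeros. Hence $F_1=(|U|^2)'(0)$ and $F_2=2q\int_0^\ell|U|^{-2}$ are analytic near $[-1,1]\times(\RE\setminus\{0\})$. Let $Z$ be the part of this set where $F_1=0$ and $F_2\equiv\vp$. On $Z$ we have $U(-\ell)=e^{-i\vp}$, and \eqref{form} holds, with $\rho=0$ if $t=\pm1$. So $Z$ has no point with $t=-1$. It has at most one with $t=1$, by uniqueness for the linear Dirichlet problem.

We show that $Z$ is compact. If $q\to0$ along a sequence in $Z$, a subsequence of the $U$ converges to a real function with $U(-\ell)=e^{-i\vp}$, which is impossible. If $|q|\to\infty$, then $\rho_0\to0$, because $E$ is bounded together with $b$. A subsequence of the $u$ converges in $C^1$ to a solution of the junction problem with zero tail, and this is $0$ by Theorem \ref{t:class}. Then $U$ solves $U''=VU$ with $V\to1$ uniformly, and its boundary values have modulus one. It is thus bounded in $C^2$, contrary to $|q|\to\infty$.

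On $Z$ we have $\partial_q(F_1,F_2)\ne0$. For $t<1$ this is Lemma \ref{l:nondeg}. For $t=1$ the contrary would give $\partial_qU(-\ell)=0$, as in the proof of that lemma, whereas $\partial_qU=i\sinh(x-\ell)$.

Suppose that $Z$ is infinite, and take an accumulation point with the smallest $t$. Near it, one of the two equations defines an analytic graph $q=q(t)$. The other equation has accumulating solutions on this graph, so it holds identically there. Since $t>-1$, this produces accumulation points with smaller $t$, a contradiction.
\end{proof}

\section{Further results and conclusions}

\subsection{Ground states}
Let $2<p<6$ and, without loss of generality, $|\vp|\le\pi$. A ground state of mass $\mu$ is a minimizer of $\frac12\|\Psi'\|_2^2-\frac1p\|\Psi\|_p^p$ among the $H^1$ functions with $\|\Psi\|_2^2=\mu$ which satisfy the second line of \eqref{sys}.

\begin{theorem}\label{t:gs}
There is a continuous function $\vp_c:(0,\infty)\to(0,\pi)$ such that a ground state of mass $\mu$ exists if $|\vp|<\vp_c(\mu)$ and does not exist if $|\vp|>\vp_c(\mu)$. It also exists if $|\vp|=\vp_c(\mu)>\pi/6$.

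The function $\vp_c$ increases strictly from $0$ to a maximum $\vp_*>\pi/3$, and then decreases strictly to the limit $\pi/3$. The number $\vp_*$ depends only on $p$ and is given by \eqref{star}. In particular, the set of masses for which a ground state exists is
\begin{itemize}
\item a half-line with positive endpoint if $0<|\vp|\le\pi/3$;
\item a compact interval if $\pi/3<|\vp|\le\vp_*$, reduced to a point if $|\vp|=\vp_*$;
\item empty if $|\vp|>\vp_*$.
\end{itemize}
\end{theorem}

By conjugation we may take $\vp\ge0$. We rescale as in \eqref{ode}, using the frequency of the soliton of mass $\mu$ on the line. Then $\ell$ is a constant times $L\mu^{(p-2)/(6-p)}$, and we use it as the variable in place of $\mu$. Put
\[
K=\|\Psi'\|_2^2,\qquad M=\|\Psi\|_2^2,\qquad N=\|\Psi\|_p^p,\qquad S=K+M-N,
\]
and let $K_0,M_0,N_0,S_0$ be the values for $\Sigma$ on $\RE$. We have to minimize $K-N$ subject to $M=M_0$. On $\RE$ the minimum is $\EE_0=K_0-N_0<0$, and it is attained only at $\Sigma$, up to symmetries.

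A state normalized as in \eqref{ode} satisfies $K+M=sN$ and $K-M+N=2\ell E$. The same holds for $\Sigma$ with $E=0$. Hence $S=(s-1)N$, $S_0=2K_0$, $M_0=(s+1)N_0/2$, and
\begin{equation}\label{prop}
E=0\quad\Longrightarrow\quad(K,M,N)=\theta\,(K_0,M_0,N_0),\qquad\theta=S/S_0 .
\end{equation}

We eliminate the phase as was done on the circle in \cite{DELL}. Let $R=|\Psi|$ and $I=\int_{-\ell}^\ell R^{-2}$. If $R>0$ on the head, the Cauchy--Schwarz inequality shows that the smallest value of $K$ compatible with $R$ is
\begin{equation}\label{Kred}
K=\|R'\|_2^2+\vp^2/I,
\end{equation}
attained for the constant current $J=\vp/I$. If $R$ vanishes somewhere on the head, then $I=\infty$, the phase may jump at the zero, and \eqref{Kred} still holds. It therefore suffices to study
\[
\EE(\ell,\vp)=\inf\{K-N:\ R\ge0,\ M=M_0\}
\]
over continuous $H^1$ functions on the graph, with $K$ given by \eqref{Kred}. We allow all $\vp\ge0$ in this problem.

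We shall use the following form of the P\'olya--Szeg\H o inequality \cite[Proposition 3.1]{AST1}. If a nonnegative $H^1$ function on a connected graph takes almost every value of its range at least twice, its symmetric decreasing rearrangement has no larger Dirichlet integral, and equality forces almost every value to be taken exactly twice. Part (i) of the next lemma is the magnetic form of the criterion of \cite{AST2}.

\begin{lemma}\label{l:min}
(i) $\EE$ is upper semicontinuous and nondecreasing in $\vp$, and $\EE\le\EE_0$. It is attained if $\EE<\EE_0$.

(ii) For $\vp>0$, a minimizer is positive. It is the modulus of a solution of $\Psi''=\la\Psi-s|\Psi|^{p-2}\Psi$ satisfying the junction conditions. The quantities $\la$, $1/\la$ and $\max R$ are bounded in terms of $p$ alone.

(iii) Rescale this solution to $\la=1$, so that its half-length is $\ell\sqrt\la$. It has $J>0$, $N\le N_0$ and $\Phi=\vp<\pi$. If it is of type (B), then $\rho$ is monotone on each half of the head.
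\end{lemma}

\begin{proof}
(i) Monotonicity is clear. Semicontinuity follows by stretching a fixed competitor on the head and normalizing its mass. A truncated soliton far out on the tail gives $\EE\le\EE_0$.

A minimizing sequence $R_k$ is bounded in $H^1$ by the Gagliardo--Nirenberg inequality. Let $R$ be a weak limit, of mass $\nu M_0$. The convergence is uniform on the head, so $1/I$ converges. Also, $R_k-R$ is asymptotically a function on the line, of mass $(1-\nu)M_0$, so its energy is at least $(1-\nu)\EE_0+o(1)$. Comparison with $R/\sqrt\nu$ shows that the energy of $R$ is at least $\nu\EE$. The Brezis--Lieb lemma gives $\EE\ge\nu\EE+(1-\nu)\EE_0$. If $\EE<\EE_0$, then $\nu=1$ and $R$ is a minimizer.

(ii) Suppose that a minimizer vanishes somewhere on the head. It then takes almost every value at least twice, so its rearrangement on $\RE$ has energy at most $\EE\le\EE_0$. The rearrangement is therefore $\Sigma$, the tail is not identically zero, and almost every value is taken exactly twice. But small values are taken at least three times, unless $R$ vanishes on the whole head. In that case $R$, extended by zero, would be a minimizer on $\RE$, which is false.

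So $R>0$ on the head. The Euler--Lagrange equation says that $R$, with phase derivative $J/R^2$ on the head, is a solution as stated. From $\la M_0=sN-K\ge|\EE_0|$ and the Gagliardo--Nirenberg inequality we get the bounds.

(iii) Let $\alpha=(s+1)/(2s-2)>1$. The rescaling divides $K$ and $N$ by $\la^\alpha$, and $M$ by $\la^{\alpha-1}$. Since $\alpha S_0=M_0$, convexity gives
\[
\EE+\la M_0\le S_0+(\la-1)M_0\le\la^\alpha S_0 .
\]
So the rescaled solution has $S\le S_0$, that is, $N\le N_0$.

Suppose that $\rho$ is not constant. Rearrange $R$ symmetrically on the ring, and rotate the result so that the value at the junction is unchanged. This preserves $M$, $N$ and $I$. By minimality, almost every value is taken exactly twice on the ring. Thus $n=1$ in case (A), and $\rho$ is monotone on each half of the head in case (B). In both cases $\Phi\le\Theta<\pi$.

If $\rho$ is constant, then $t=0$, $\rho=1$ and $J^2=s-1$. The bound $N\le N_0$ shows that the length of the head is at most
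\[
\frac{N_0}2=\int_0^1\frac{r^{p-1}dr}{\sqrt{1-r^{p-2}}}\le\sqrt{\frac p{p-2}}\int_0^1\frac{r^{p-1}dr}{\sqrt{1-r^p}}=\frac2{\sqrt{p(p-2)}} .
\]
Hence $\Phi\le\sqrt{2/p}<\pi$.
\end{proof}

Escape along the tail is governed by a linear problem. The solution of $U''=U$ with $U(\pm\ell)=e^{\pm i\vp/2}$ satisfies
\[
\int_{-\ell}^\ell|U'|^2+|U|^2\,dx=\gamma(\ell,\vp):=\frac{2(\cosh2\ell-\cos\vp)}{\sinh2\ell}.
\]
The number $\gamma-1$ has the sign of $w(\ell)-\cos\vp$, where $w(\ell)=(e^{2\ell}+3e^{-2\ell})/4$. The strictly convex function $w$ takes its minimum $\cos(\pi/6)$ at $\ell_0=\frac14\log3$.

\begin{lemma}\label{l:esc}
(i) If $\vp\le\pi$ and $\gamma(\ell,\vp)<1$, then $\EE(\ell,\vp)<\EE_0$.

(ii) Suppose that minimizers exist at points $(\ell_k,\vp_k)\to(\ell,\vp)$, with $\ell,\vp>0$. Then either a minimizer exists at $(\ell,\vp)$, or $\gamma(\ell,\vp)=1$.
\end{lemma}

\begin{proof}
(i) Take $(rU,\Sigma(\cdot-y_0))$ with $r=\Sigma(y_0)$ and $y_0\to+\infty$. Then $S=S_0+(\gamma-1)r^2+o(r^2)$. Both $M-M_0$ and $K+M-sN$ are $O(r^2)$, so normalizing the mass changes $S$ by $O(r^4)$. After normalization $K-N=S-M_0<\EE_0$.

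(ii) We pass to subsequences freely. If the shifts $y_0$ are bounded above, the minimizers converge in $L^2$ and $L^p$, and weakly in $H^1$. The limit is a minimizer by the upper semicontinuity of $\EE$.

If $y_0\to+\infty$, then $t\to1$, and the contribution of the rescaled tail to $N$ tends to $N_0$. Since $N\le N_0$ and $u$ is bounded in $C^2$, we get $u\to0$ uniformly. The rescaled mass then tends to $M_0$, so $\la\to1$. The limit of \eqref{form} is $1=\gamma(\ell,\vp)$.
\end{proof}

Define
\[
\vp_c(\ell)=\sup\{\vp\ge0:\ \EE(\ell,\vp)<\EE_0\}.
\]
At $\vp=0$ the function $(\Sigma(x),\Sigma(\ell+y/2))$ has $M=M_0$, $N=N_0$ and $K<K_0$. Together with Lemma \ref{l:min} this gives $0<\vp_c\le\pi$. Minimizers exist for $\vp<\vp_c$, and $\EE=\EE_0$ for $\vp\ge\vp_c$. There is no minimizer for $\vp>\vp_c$: it would have $I<\infty$, and lowering $\vp$ slightly would give $\EE<\EE_0$. By Lemma \ref{l:esc}(ii), a minimizer exists at $\vp=\vp_c$ unless $\gamma=1$ there, and the latter requires $\vp_c\le\pi/6$.

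The function $\vp_c$ is lower semicontinuous, because $\{\EE<\EE_0\}$ is open. Suppose that $\ell_k\to\ell$ and $\vp_c(\ell_k)>\vp>\vp_c(\ell)$. Part (ii) of Lemma \ref{l:esc} gives $\gamma(\ell,\vp)=1$, and part (i) then gives $\vp_c(\ell)\ge\vp$, a contradiction. So $\vp_c$ is continuous. By \eqref{short} and Lemma \ref{l:min}, it tends to $0$ as $\ell\to0$.

\subsection{States with \texorpdfstring{$E=0$}{E=0}}
Take a state with $J>0$ and $\vp=\Phi$, and stretch its modulus uniformly on the head. In view of \eqref{Kred}, the head's part of $K$ scales like $1/\ell$, and its parts of $M$ and $N$ scale like $\ell$. Hence
\begin{equation}\label{var}
\partial_\ell S=-2E,\qquad\partial_\vp S=2J .
\end{equation}
This suggests that the maxima of $\vp_c$ correspond to states with $E=0$, which we now study.

In case (A) we have $E=|u'(\ell)|^2\ge J^2$. So a state with $E=0<J$ is of type (B), with $q=\frac{\sqrt3}2|t|\ne0$. Put
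\[
m=\frac4{p-2}>1,\qquad z=\rho^{s-1},\qquad z_0=1-t^2,\qquad h(z)=z^m(1-z).
\]
Then $P=h(z)-J^2$ and $J^2=\frac34h(z_0)$. The function $h$ has its maximum at $z_c=m/(m+1)$. We denote by $z_-<z_c<z_+$ the roots of $h=J^2$.

For each $z_0\in(0,1)$ and each sign of $t$ there is one such state $\Psi^\pm$ with $\rho$ monotone on $[0,\ell]$. Its half-length and its flux are determined by $z_0$, the flux being
\[
\Phi^+=\frac m2\int_{z_-}^{z_0}\frac{J\,dz}{z\sqrt{h-J^2}},\qquad
\Phi^-=\frac m2\int_{z_0}^{z_+}\frac{J\,dz}{z\sqrt{h-J^2}},\qquad\Phi^++\Phi^-=\Theta .
\]
States are critical points of $S$, so \eqref{var} gives, along each of the two families,
\begin{equation}\label{dS}
dS^\pm=2J\,d\Phi^\pm .
\end{equation}

We record the limits at the ends of the families. As $z_0\to0$, the half-length of $\Psi^+$ tends to $\frac12\int_{\sqrt3/2}^1(v^2-\frac34)^{-1/2}dv=\ell_0$, its head tends to zero, and its tail tends to a whole soliton. For $\Psi^-$ the half-length diverges, the tail tends to zero, and $\int_{\rho_0}^b\rho^sP^{-1/2}d\rho\to N_0$; here one uses $P\ge h/4$ for $z_0\le z\le z_c$. Thus $S^\pm\to S_0$. As $z_0\to1$, the head of $\Psi^-$ shrinks to a point, and $S^-\to S_0/2$.

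\begin{lemma}\label{l:E0}
(i) $S^+>S_0$ for all $z_0$. As $z_0\to0$, $\Phi^+-\pi/6\sim\kappa J^{2/m}$ with $\kappa>0$.

(ii) For $z_0<z_c$, $\Phi^-$ is a strictly concave function of $J$, and it tends to $\pi/3$ from above as $J\to0$.

(iii) $S^-=S_0$ for exactly one value $z_0=z_*$.
\end{lemma}

\begin{proof}
For $0<X<h(z_c)$, let $k(X)$ be the value of $h/(zh')=(1-z)/(m-(m+1)z)$ at the root $z<z_c$ of $h=X$. This is an increasing function, and $k(X)-1/m\sim X^{1/m}/m^2$ as $X\to0$. For $z_0<z_c$, the substitution $h=J^2/\cos^2\beta$ gives
\begin{equation}\label{Phi+}
\Phi^+=m\int_0^{\pi/6}k(J^2/\cos^2\beta)\,d\beta .
\end{equation}
This proves the asymptotics in (i) and, with \eqref{dS}, the inequality $S^+>S_0$ for $z_0\le z_c$.

If $z_0>z_c$, compare with the point $z_0'<z_c$ which has the same $J$. In passing from $z_0'$ to $z_0$, the tail loses one passage through $[z_0',z_0]$, at speed $|\rho'|=2\sqrt h$. The head gains two such passages, at the smaller speed $2\sqrt{h-J^2}$. So $N$ increases, and (i) follows.

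To prove (ii) we deform the integrals into the complex plane. The angles $\vartheta=\arg z$ and $\psi=-\arg(1-z)$ map the upper half-plane bijectively onto the triangle $\vartheta,\psi>0$, $\vartheta+\psi<\pi$. Moreover $|z|=\sin\psi/\sin(\vartheta+\psi)$ and $\arg h=m\vartheta-\psi$. Consider the curves
\[
\Gamma_1:\ \psi=m\vartheta-\pi,\quad\frac\pi m<\vartheta<\frac{2\pi}{m+1};\qquad\qquad
\Gamma_2:\ \psi=m\vartheta,\quad0<\vartheta<\frac\pi{m+1}.
\]
The first exists because $m>1$. It joins $0$ to $\infty$, and $h<0$ on it. The second joins $z_c$ to $\infty$. On it $h$ is real, unbounded above and free of critical points, so $h>h(z_c)$.

Let $\Omega$ be the domain which contains $(0,\infty)$ and is bounded by $\Gamma_1$ and its conjugate. In the upper half of $\Omega$ we have $|\arg h|<\pi$, so there $h$ is positive only on $\Gamma_2$. Hence, for $0<X<h(z_c)$, the only zeros of $h-X$ in $\Omega$ are the two real ones.

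Integrate $X\,dz/(z(h-X))$ around the part of $\Omega$ to the left of $\Gamma_2$ and its conjugate, avoiding the origin by a small arc, whose opening tends to $2\pi/m$. The only residue is $k(X)$. There is no contribution from infinity, and the terms in $d\log|z|$ cancel between conjugate curves. We obtain
\[
k(X)=\frac1m+\frac1\pi\int_{\Gamma_1}\frac{X\,d\vartheta}{X+|h|}+\frac1\pi\int_{\Gamma_2}\frac{X\,d\vartheta}{h-X},
\]
where $\vartheta$ increases in both integrals.

Next, $\sqrt{J^2-h}$ has a branch on $\Omega\setminus[z_-,z_+]$ which is positive near $0$, hence on $\Gamma_1$ and its conjugate. Take the integral of $J\,dz/(z\sqrt{J^2-h})$ around the cut, and move the contour to $\partial\Omega$. In the same way we get
\[
\Theta=\frac\pi2+\frac m2\int_{\Gamma_1}\frac{J\,d\vartheta}{\sqrt{J^2+|h|}} .
\]

With $y=J/\sqrt{J^2+|h|}$ we have $\int_0^{\pi/6}J^2(J^2+|h|\cos^2\beta)^{-1}d\beta=y\arctan(y/\sqrt3)$. Subtracting \eqref{Phi+} from $\Theta$ therefore gives
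\[
\Phi^-=\frac\pi3+\frac m\pi\int_{\Gamma_1}y\arccot\frac y{\sqrt3}\,d\vartheta
-\frac m\pi\int_{\Gamma_2}\int_0^{\pi/6}\frac{J^2\,d\beta\,d\vartheta}{h\cos^2\beta-J^2}.
\]
The function $y\arccot(y/\sqrt3)$ is increasing and strictly concave in $y>0$, and $y$ is increasing and concave in $J$. So the first integral is strictly concave in $J$. It vanishes at $J=0$, and for small $J$ it is at least a positive multiple of $J$. The second integral is convex and $O(J^2)$. This proves (ii).

For $z_0>z_c$, the substitution used in \eqref{Phi+} gives
\[
\Phi^-=m\int_0^{\pi/6}\frac{1-z}{(m+1)z-m}\,d\beta,\qquad\text{where }z>z_c,\quad h(z)=J^2/\cos^2\beta .
\]
This decreases strictly with $z_0$. Together with (ii), we find that $\Phi^-$ first increases strictly and then decreases strictly on $0<z_0<1$. By \eqref{dS} so does $S^-$. Its limits at the two ends are $S_0$ and $S_0/2$, and (iii) follows.
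\end{proof}

By \eqref{prop}, the equation $S^-=S_0$ is the same as $M=M_0$. So $z_*$ is the unique root $z_0$ of the first equation below, and we define $\vp_*$ by the second:
\begin{equation}\label{star}
\int_0^{z_0}\frac{z^{m-1}dz}{\sqrt h}+2\int_{z_0}^{z_+}\frac{z^{m-1}dz}{\sqrt{h-\frac34h(z_0)}}=2\int_0^1\frac{z^{m-1}dz}{\sqrt h},
\qquad\vp_*=\Phi^-(z_*).
\end{equation}
We write $\ell_*$ for the corresponding half-length. For $p=4$ a numerical evaluation, which is not used in the proofs, gives $\vp_*\approx1.12$.

\begin{lemma}\label{l:over}
There are values of $\ell$ arbitrarily close to $\ell_0$ with $\vp_c(\ell)>\pi/6$. There are arbitrarily large values of $\ell$ with $\vp_c(\ell)>\pi/3$.
\end{lemma}

\begin{proof}
Take $\Psi^+$ and $\vp_0=\pi/6$, or $\Psi^-$ and $\vp_0=\pi/3$, with $z_0$ small. Keep the modulus, and lower the flux in \eqref{Kred} from $\Phi$ to $\vp_0$. Then $K$ drops by $D=J(\Phi^2-\vp_0^2)/\Phi$. Integrating \eqref{dS} by parts, we find
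\[
D-(S-S_0)=2\int_0^J(\Phi(j)-\vp_0)\,dj-\frac{J(\Phi-\vp_0)^2}{\Phi}.
\]
For $\Psi^+$ this is positive by the asymptotics in Lemma \ref{l:E0}(i). For $\Psi^-$ it is positive because, by concavity, the first term is at least $J(\Phi-\vp_0)>0$. With \eqref{prop} and $S_0=2K_0$ we get
\[
K-D<(2-\theta)K_0\le K_0/\theta .
\]
So at flux $\vp_0$ the quotient $NK^{-(s-1)/2}M^{-(s+1)/2}$ is larger than its value for $\Sigma$. This quotient is invariant under multiplication by constants and under dilations. We use these to arrange $K=K_0$ and $M=M_0$; the dilation factor tends to $1$ as $z_0\to0$. Then $N>N_0$, so $\EE<\EE_0$ at flux $\vp_0$ for the dilated half-length.
\end{proof}

\subsection{The threshold curve}
\begin{proof}[End of the proof of Theorem \ref{t:gs}]
It remains to determine the shape of $\vp_c$. Suppose that a $C^1$ function $g$ touches $\vp_c$ from above at $\bar\ell$, and that a minimizer exists at $(\bar\ell,\vp_c(\bar\ell))$. Stretch the minimizer on the head, normalize its mass, and use it as a competitor at $(\ell,g(\ell))$. Its energy is at least $\EE_0$, with equality at $\bar\ell$. By the Euler--Lagrange equation, the normalization does not contribute to the derivative of $K-N+\la M$. So \eqref{var} gives, for the rescaled solution,
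\begin{equation}\label{touch}
\sqrt\la\,E=J\,g'(\bar\ell).
\end{equation}

\emph{Local maxima.} Let $\bar\ell$ be a local maximum point of $\vp_c$, strict or not, with value $\bar\vp$. Suppose that there is no minimizer at $(\bar\ell,\bar\vp)$. By Lemma \ref{l:esc}, $\gamma(\bar\ell,\bar\vp)=1$ and $\gamma(\ell,\bar\vp)\ge1$ for $\ell$ near $\bar\ell$. Then $\bar\ell$ minimizes $w$, so $(\bar\ell,\bar\vp)=(\ell_0,\pi/6)$. This contradicts Lemma \ref{l:over}.

Thus a minimizer exists, and $E=0$ by \eqref{touch}. By Lemma \ref{l:min} its rescaling is one of the states $\Psi^\pm$. By \eqref{prop}, the conditions $M=M_0$ and $K-N=\EE_0$ on the minimizer read $\la^{\alpha-1}\theta=\la^\alpha\theta=1$. Hence $\la=\theta=1$, and Lemma \ref{l:E0} gives $(\bar\ell,\bar\vp)=(\ell_*,\vp_*)$.

\emph{The limit at infinity.} Since $\vp_c$ has no local maxima beyond $\ell_*$, it is eventually monotone and has a limit. For large integers $k$, let $\ell_k$ maximize $\vp_c(\ell)-(\ell-k)^2$. Then $(\ell_k-k)^2\le\vp_c(\ell_k)-\vp_c(k)\to0$. A minimizer exists at $(\ell_k,\vp_c(\ell_k))$, because $\gamma>1$ for large $\ell$. Applying \eqref{touch} to the touching parabola, we obtain rescaled solutions with $E/J\to0$, $N\le N_0$ and diverging half-length.

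In case (A), $J^2\le E=|u'(\pm\ell)|^2$ forces $E\to0$. In case (B), $q^2-\frac34t^2=qE/J$, so along a subsequence $t\to t_\infty$ and $q\to\frac{\sqrt3}2|t_\infty|$. In case (A), or if $t_\infty=0$, the solutions converge locally to a half-soliton along each of the three directions leaving the junction. Then $\liminf N\ge\frac32N_0$, which is excluded.

In the remaining cases put $\rho=\rho_0v$. The half-length is $\frac12\big|\int_1^{\bar v}W^{-1/2}dv\big|$, where
\[
W(v)=P/\rho_0^2=v^2\big(1-(1-t^2)v^{s-1}\big)+\big(q^2-\tfrac34t^2\big)v-q^2 ,
\]
and $\bar v$ is the zero of $W$ below $1$ if $t>0$ and above $1$ if $t<0$. Unless $t_\infty=-1$, this zero converges to a simple zero of the limiting function, and the half-length stays bounded. So $t_\infty=-1$, and
\[
\vp_c(\ell_k)=q\int_1^{\bar v}\frac{dv}{v\sqrt W}\longrightarrow\frac{\sqrt3}2\int_1^\infty\frac{dv}{v\sqrt{v^2-3/4}}=\frac\pi3 .
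\]
To justify the limit, fix a small $\ve>0$. Where $\rho\le\ve$ we have $W\ge v^2/8$, and dominated convergence applies. The part of the head where $\rho\ge\ve$ has bounded length, since $P\to\rho^2-\rho^{s+1}$. Its contribution is $O(J)$, and $J\to0$.

\emph{Conclusion.} The positive continuous function $\vp_c$ tends to $0$ at the origin and to $\pi/3$ at infinity, and it exceeds $\pi/3$ at arbitrarily large $\ell$. So it has a maximum larger than $\pi/3$, which must be $\vp_*$, attained at $\ell_*$. A failure of strict monotonicity on either side of $\ell_*$ would produce a second local maximum point.
\end{proof}

\subsection{Comparison with earlier results}\label{s:comp}
At zero flux and for $p=4$, the states of Theorem \ref{t:class} with $J=0$ are those of \cite{CFN}. States carrying a current exist at zero flux too. For $\ell=\pi$, the plane wave $u=-e^{ix}$ with tail $\sech y$ is an example. More generally, when $\delta=0$ one can solve $\Delta_n(a)=\pi$ in the proof of Theorem \ref{t:count}. This gives infinitely many states with $J\ne0$ at every $\ome<0$ if $p>4$, and whenever $2cL\sqrt{|\ome|}>\pi$ if $p=4$.

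The constant potential of \cite{CGS} arises from a phase whose covariant derivative is constant on the ring. That phase is optimal only if the modulus is constant as well, and in general the exact term $\vp^2/I$ is smaller. The difference matters for concentrated states, for which $1/I$ is exponentially small. Ground states of large mass are not expected in \cite{CGS}, whereas Theorem \ref{t:gs} shows that they exist precisely when $|\vp|\le\pi/3$.

\medskip

In summary, a flux outside $\pi\ZE$ removes every embedded solitary wave. Infinitely many states survive at a given frequency only if the nonlinear phase defect of large waves can make up for the detuning $\delta$. Some questions are not settled here: the exact number of states when it is finite, the uniqueness and stability of the magnetic states, and the existence of a ground state on the threshold curve itself where $\vp_c\le\pi/6$.

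\end{document}
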